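\documentclass[12pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{question}{Question}
\DeclareMathOperator{\Bd}{Bd}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Int}{Int}
\newcommand{\id}{\mathrm{id}}

\title{\large\bf A UNIVERSAL RIBBON SURFACE\\
FROM A DIAGRAM WITH TWO CROSSINGS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of a theorem of Piergallini and Zuddas: the orientable
4-manifolds built from $B^4$ with 1- and 2-handles are all covers of $B^4$
branched over one fixed orientable ribbon surface. The covering is read
directly from a diagram of the attaching link, without covering moves or
symmetrization.
\end{abstract}


\section*{Introduction}

In 1982 W.~Thurston \cite{T82} found a \emph{universal link}, that is, a link
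in $S^3$ over which every closed orientable 3-manifold is a branched cover.
Further examples are due to H.M.~Hilden, M.T.~Lozano, J.M.~Montesinos and
W.C.~Whitten (cf.\ \cite{HLM83} and \cite{HLMW87}), and there is a contact
version by R.~Casals and J.B.~Etnyre \cite{CE19}. The usual method starts from
a covering whose branching link depends on the manifold. One modifies this
link until it fits into a symmetric pattern, and then divides by the symmetry.

R.~Piergallini and D.~Zuddas \cite{PZ05} carried this method over to dimension
four, with the following result.

\begin{theorem}
There is an orientable ribbon surface $F\subset B^4$ with this property: every
compact orientable 4-manifold $M$ obtained from $B^4$ by attaching 1-handles
and 2-handles admits a covering $M\to B^4$ branched over $F$.
\end{theorem}

Their proof, which is the only earlier one we know of, first converts a braided
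Kirby diagram of $M$ into a simple branched covering. It then develops four
covering moves, uses them to make the branching surface doubly periodic, and
takes two cyclic quotients.

Here we put into a standard form the \emph{attaching link} of the 2-handles,
instead of the branching surface. An oriented crossing is either positive or
negative, so every link diagram can be wrapped around a fixed diagram of the
unknot having one crossing of each sign. The wrapping extends to a branched
covering from a 1-handlebody onto $B^4$, and $M$ is recovered by attaching
2-handles along some of the lifts of two fixed unknots. One branching annulus
along each unknot then produces 2-handles on exactly the lifts we select.
The resulting surface $F$ consists of six disks and two annuli. The proof uses
no earlier representation theorem for branched coverings, only elementary facts
on handles and link diagrams (cf.\ Chapter~4 of \cite{GS99}).

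The ingredients have precedents. Creating 2-handles by enlarging a branching
surface goes back to Montesinos \cite{M78}, and auxiliary sheets are used for
this purpose in \cite{LP01} and \cite{PZ05}. Our annulus construction is a form
of the classical cutting and pasting along surfaces lying in $S^3$ (cf.\
\cite{AK80} and \cite{HLM83b}). Treating the faces of a diagram as 2-handles,
on a par with the link components, is familiar from Turaev's shadows (cf.\
\cite{Tu94}, \cite{CT08} and \cite{Y26}). Finally, the extension of the wrapping
is a variant of Stallings' completion of a graph immersion to a covering
\cite{S83}.

\medskip

We work in the smooth category, rounding corners without mention. A properly
embedded compact surface $F\subset B^4$ is \emph{ribbon} if the Euclidean norm
is a Morse function on $F$ without interior local maxima. A map
$p:M\to B^4$ is a \emph{covering branched over $F$} if it is an ordinary finite
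covering over $B^4-F$ and has the local form $(z,w)\mapsto(z^k,w)$ at each point
over $F$. We also require that each component of $F$ has a point above it whose
\emph{branching index} $k$ is greater than~1. Thus $F$ is exactly the branching
set.

We identify $B^4$ with $B^2\times B^2\subset\mathbb C^2$, in such a way that the
disks $D_b=\{b\}\times B^2$ with $|b|\leq 3/4$ correspond to parallel flat disks
of the round ball.

\medskip

Section~\ref{annuli} shows how branching annuli produce 2-handles, and
Section~\ref{presentations} gives the handle presentation of $M$ that we need.
Section~\ref{surface} defines $F$ and completes the proof.
Section~\ref{remarks} contains some refinements.


\section{Handles from branching annuli}\label{annuli}

Let $B^3_+$ be the upper half of the unit ball of $\mathbb R^3$. Its boundary
consists of a flat face and a hemisphere $E$. Let $\alpha\subset B^3_+$ be a
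vertical semicircle of radius $1/2$ centered at the origin, with its ends on
the flat face.

A knot $K\subset S^3$ has a thin neighborhood $U_K\cong S^1\times B^3_+$ in
$B^4$, in which $K=S^1\times\{0\}$. We choose the product structure so that the
height in $B^3_+$ is proportional to the distance from $S^3$, and so that the
circles $S^1\times\{x\}$, with $x$ in the flat face, give the 0-framing of $K$.
We put
\[
A_K=S^1\times\alpha\subset U_K .
\]
This is an untwisted annulus along $K$, with its interior pushed into $B^4$.

Call a knot $K\subset S^3-D_0$ \emph{meridional} if it is isotopic to
$S^1\times\{0\}\subset B^2\times B^2$ within $S^3-D_0$.

\begin{lemma}\label{handles}
Let $p:X\to B^4$ be a covering branched over a surface $D$ that has $D_0$ as a
component. Let $K_1,\dots,K_n$ be meridional knots whose neighborhoods $U_{K_i}$
are disjoint from $D$ and from each other. For each $i$, let $L_i$ be any
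non-empty union of components of $p^{-1}(K_i)$, framed by lifting the 0-framing
of $K_i$. Then the manifold obtained from $X$ by attaching 2-handles along
$L_1\cup\dots\cup L_n$ is a cover of $B^4$ branched over
$D\cup A_{K_1}\cup\dots\cup A_{K_n}$.
\end{lemma}

\begin{proof}
Consider a component $\ell$ of $L_i$, and let $m$ be its degree over $K=K_i$.
Take a new ball $H=B^2\times B^2$ with the map
\[
h:H\to B^4,\qquad h(z,w)=(z^m,w),
\]
which is unbranched away from $D_0$. The preimage under $h$ of
$S^1\times\{0\}$ with its 0-framing, which is the product framing, is again
$S^1\times\{0\}$ with the product framing. Isotopies in $S^3-D_0$ preserve the
0-framing and lift to $\Bd H$. Hence $\ell'=h^{-1}(K)$, with the lifted framing,
is a 0-framed unknot in $\Bd H$. It has degree $m$ over $K$.

Let $V\subset X$ and $V'\subset H$ be the components of the preimages of $U_K$
that contain $\ell$ and $\ell'$. Each is a copy of $S^1\times B^3_+$, projecting
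to $U_K$ by $(u,x)\mapsto(u^m,x)$. Let $\delta:T\to B^3_+$ be the double
covering branched over $\alpha$. It is trivial over a neighborhood of $E$. So we
can remove $V\sqcup V'$ from $X\sqcup H$ and glue in its place $S^1\times T$,
projecting to $U_K$ by
\[
(u,y)\mapsto(u^m,\delta(y)).
\]
The result is a covering of $B^4$ branched over $D\cup A_K$, with total space
\[
\Cl(X-V)\;\cup\;(S^1\times T)\;\cup\;\Cl(H-V').
\]

Let us identify the three parts. Pushing $E$ down onto the flat face gives a
diffeomorphism $\Cl(X-V)\cong X$, equal to the identity outside a small
neighborhood of $V$. It takes $S^1\times E$ to a tubular neighborhood of $\ell$
in $\Bd X$, and the product structure gives the prescribed framing. The same
holds for $H$ and $\ell'$. Since $\alpha$ is an unknotted arc, $T$ is a 3-ball.
The two lifts of $E$ are disjoint disks in $\Bd T$, so they are the ends of a
product structure $T\cong B^2\times[0,1]$.

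Thus $S^1\times T$ is a collar joining the tubular neighborhoods of $\ell$ and
$\ell'$. It matches their framings, because both gluing maps are products of
$\id_{S^1}$ with a diffeomorphism of disks. As $\ell'$ is a 0-framed unknot,
$H$ is a 2-handle attached to $X$ along the framed knot $\ell$.

The sets $V$ belonging to different components $\ell$ are disjoint. We can
therefore do the same for all the components at once, using a separate ball $H$
for each.
\end{proof}


\section{Special handle presentations}\label{presentations}

Let $J=\{e^{is}:|s|\leq2\}\subset S^1$, and call $s$ the \emph{height}. For a
compact oriented surface $N$, a generic link in
$N\times J\subset\Bd(N\times B^2)$ is described by its diagram on $N$. Its
\emph{blackboard framing} is the one given by the direction of increasing
height.

\begin{lemma}\label{diagram}
For every $M$ as in the theorem, there are a compact oriented surface $N$, a
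non-empty union $Z$ of components of $\Bd N$, and a generic link
$L\subset\Int(N\times J)$ such that:
\begin{enumerate}
\item[\rm 1)] the projection $G\subset N$ of $L$ is a connected 4-valent graph
with at least one vertex, and $N$ is a regular neighborhood of $G$;
\item[\rm 2)] $M$ is obtained from $N\times B^2$ by attaching 2-handles along
$Z\times\{0\}$ with the product framing and along $L$ with the blackboard
framing.
\end{enumerate}
\end{lemma}

\begin{proof}
After adding a cancelling pair of a 1-handle and a 2-handle, we may assume that
$M$ has some 2-handle. The union of $B^4$ and the 1-handles is orientable, so it
is diffeomorphic to $P\times B^2$, where $P$ is $S^2$ with some disks removed.
We call these disks \emph{holes}. The closure of the complement of $P\times J$
in $\Bd(P\times B^2)$ is a regular neighborhood of a graph. By general position,
the attaching link $L$ of the 2-handles can thus be isotoped into
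$\Int(P\times J)$, with a generic projection $G\subset P$.

Make $G$ connected by second Reidemeister moves. Its \emph{faces}, the
components of $S^2-G$, are then open disks. If a face contains several holes,
push a finger of $G$ across it, along an arc that separates some of these holes
from the others, and over the strand at the far end. By repeating this move,
arrange that each face contains at most one hole. Next, add small kinks until
the framing of $L$ is the blackboard one. Finally, add two more kinks of
opposite signs, so that $G$ has a vertex and some face contains no hole.

Remove from $P$ the interior of a small disk $\Delta$ in each face without a
hole. Let $N$ be the resulting surface and let $Z$ be the union of the circles
$\Bd\Delta$. Now exactly one disk is missing from each face, so $N$ is a regular
neighborhood of $G$. Moreover, $P\times B^2$ is recovered from $N\times B^2$ by
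putting back the sets $\Delta\times B^2$. These are 2-handles attached along
$Z\times\{0\}$ with the product framing.
\end{proof}


\section{Building the universal surface}\label{surface}

Let $C\subset\Int B^2$ be the curve $\gamma(t)=\frac12(\cos t+i\sin3t)$, and
consider the disjoint knots in $S^3$
\[
K_1=S^1\times\{0\},\qquad
K_2=\{(\gamma(t),e^{i\sin t}):0\leq t\leq2\pi\}\subset B^2\times J .
\]
The diagram of $K_2$ is the chain of three lobes in Figure~\ref{curve}. It has
two crossings, at $t=\pm\pi/3$ and $t=\pm2\pi/3$, and their signs are opposite.
Hence the blackboard framing of $K_2$ is its 0-framing. Untwisting the two outer
lobes leaves a simple curve around the origin, so $K_2$ is meridional, as is
$K_1$.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[x=5.5cm,y=2.2cm]
\draw (0,0) ellipse [x radius=1,y radius=1];
\draw[thick,domain=180:360,samples=91,smooth]
  plot ({cos(\x)/2},{sin(3*\x)/2});
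\draw[white,line width=6pt,domain=45:135,samples=46,smooth]
  plot ({cos(\x)/2},{sin(3*\x)/2});
\draw[thick,domain=0:180,samples=91,smooth]
  plot ({cos(\x)/2},{sin(3*\x)/2});
\foreach \xx/\yy in {-0.4/0.9165,0/1,0.4/0.9165}{
  \draw[dashed] (\xx,0)--(\xx,\yy);
  \draw[dashed] (\xx,-0.25)--(\xx,-\yy);
  \fill (\xx,0) circle (1.6pt);
  \fill (\xx,-0.25) circle (1.6pt);}
\node[right] at (0,0) {\small $0$};
\node[right] at (0.5,0) {$C$};
\node at (-0.8,0) {$B^2$};
\end{tikzpicture}
\caption{The diagram of $K_2$, the six points and the six slits.}
\label{curve}
\end{figure}

Let $Q$ consist of the six points $a$ and $a-i/4$, with $a\in\{-2/5,0,2/5\}$.
There are two of them in each lobe. Taking the neighborhoods $U_{K_1}$ and
$U_{K_2}$ disjoint from each other and from $Q\times B^2$, we define
\[
F=(Q\times B^2)\cup A_{K_1}\cup A_{K_2}.
\]
This surface is orientable. On each of the six flat disks, the only critical
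point of the norm is a minimum. On each annulus, the critical points form a
non-degenerate circle of minima, which a small isotopy turns into one minimum
and one saddle. After this isotopy, which does not affect universality, $F$ is
a ribbon surface.

It remains to place the link of Lemma~\ref{diagram} over $K_2$.

\begin{lemma}\label{wrap}
Let $N$ and $L$ satisfy condition {\rm 1)} of Lemma~\ref{diagram}. Then there is
a covering $q:N\to B^2$ with branching set $Q$ such that, after an isotopy that
changes only heights, $L$ is a union of components of $(q\times\id)^{-1}(K_2)$.
\end{lemma}

\begin{proof}
\emph{Wrapping.} Orient $L$ and $K_2$. Each crossing of a diagram corresponds to
two \emph{crossing points} of the link, an upper and a lower one. Send the upper
and lower points of each crossing of $L$ to the upper and lower points,
respectively, of the crossing of $K_2$ with the same sign. Extend this over each
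arc of $L$ between consecutive crossing points, by running forward along $K_2$
from one prescribed value to the next, with a full turn if the two coincide. We
get an orientation preserving covering $\varphi:L\to K_2$, which induces a map
$f:G\to C$. The sign of a crossing determines the cyclic order of its four ends
(upper or lower, incoming or outgoing). So $f$ preserves the cyclic order at
each vertex of $G$.

\smallskip
\emph{Cutting.} Draw six vertical \emph{slits} from $Q$ to $\Bd B^2$, upward
from the points $a$ and downward from the points $a-i/4$. Each slit crosses $C$
once. The six intersection points cut $C$ into four \emph{pieces}: two arcs and
two crosses. The ends of any piece lie on distinct slits, and the two pieces
that meet at any slit are distinct.

Cut $G$ into pieces at the preimages of these six points under $f$. The
corresponding six arcs of $K_2$ contain at most one crossing point each, so the
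same is true of their lifts under $\varphi$. Therefore every piece of $G$ is an
arc or a cross, and $f$ embeds it in a piece of $C$, taking ends to ends. At
each cut point of $G$ two distinct pieces meet, and their images reach the same
slit from opposite sides.

\smallskip
\emph{Pasting.} For each piece $g$ of $G$, take a copy $B_g$ of $B^2$ and draw
$g$ in it by means of $f$. Cut $B_g$ open along those slits on which $g$ ends,
and along no others. For each cut point of $G$, where the pieces $g$ and $g'$
meet, glue $B_g$ and $B_{g'}$ crosswise along the corresponding slit. Every
opened slit is used exactly once. We obtain a surface $\Sigma$ and a branched
covering $q:\Sigma\to B^2$, which we use to orient $\Sigma$. Since $f$ is onto,
all six slits occur, and the branching set is exactly $Q$. The pieces join up to
form a copy of $G$ in $\Sigma$, on which $q$ agrees with $f$.

Each opened sheet $B_g$ is a disk. Its opened slits are disjoint arcs in its
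boundary, and $g$ is an arc or a cross with one end on each of them. These
disks are glued along these arcs just as the pieces are joined in $G$. Hence
$\Sigma$ is a regular neighborhood of $G$.

An oriented regular neighborhood of a graph is determined by the cyclic orders
at the vertices, and these are the same in $\Sigma$ as in $N$. So we can identify
$\Sigma$ with $N$ by an orientation preserving diffeomorphism that takes each
vertex and each oriented edge of $G$ to itself. Finally, change the height of
each $x\in L$ linearly to that of $\varphi(x)$. This is an isotopy, since at
each crossing the upper point stays above the lower one. At its end, $L$ is a
closed 1-manifold contained in the link $(q\times\id)^{-1}(K_2)$, and so it is a
union of components of that link.
\end{proof}

\begin{proof}[Proof of the theorem]
Given $M$, take $N$, $Z$ and $L$ from Lemma~\ref{diagram}, and $q$ from
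Lemma~\ref{wrap}. The covering
\[
p=q\times\id:N\times B^2\to B^2\times B^2
\]
is branched over $Q\times B^2$, which has $D_0$ as a component. The links
$L_1=Z\times\{0\}$ and $L_2=L$ are non-empty unions of components of
$p^{-1}(K_1)$ and $p^{-1}(K_2)$ respectively. The 0-framing of $K_1$ is its
product framing, and that of $K_2$ is its blackboard framing. Since $p$ is the
identity on the second factor, they lift to the product framing of $L_1$ and to
the blackboard framing of $L_2$. By Lemma~\ref{diagram}, attaching 2-handles
along these framed links gives $M$. By Lemma~\ref{handles}, $M$ is a cover of
$B^4$ branched over $F$.
\end{proof}


\section{Final remarks and questions}\label{remarks}

With the same surface $F$, all branching indices can be made at most~2. Larger
indices come only from the map $z\mapsto z^m$ in Lemma~\ref{handles}. Replace it
by the covering of $B^2$ formed by a chain of $m$ sheets, in which consecutive
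sheets are glued crosswise along the upper and the lower middle slit
alternately. Its total space is again a disk. The isotopy from $K_2$ to $K_1$
can be chosen to miss both $D_0$ and $D_{-i/4}$, so the proof is unchanged.
Another surface with this property is described in Section~4 of \cite{PZ05}.

\medskip

We chose six points to keep Lemma~\ref{wrap} simple, but a rotation quotient,
as in Section~4 of \cite{PZ05}, reduces the number of components to four. Apply
to the first factor a diffeomorphism of $B^2$ that fixes $0$ and a neighborhood
of $\Bd B^2$, and takes the other five points of $Q$ to the roots of
$z^5=1/32$. Put $r(z,w)=(z^5,w)$. After a small perturbation of $K_2$, the map
$r$ embeds $K_2$, and hence also a thin enough $U_{K_2}$. Choose $U_{K_1}$ and
$A_{K_1}$ invariant under the rotations of $z$. Then $r(F)$ is a disjoint union
of two flat disks and two annuli pushed in from $S^3$, so it is again ribbon up
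to isotopy. Composing our coverings with $r$ shows that it is universal. For
comparison, the surface drawn in \cite{PZ05} has five components. Its authors
note that three can be reached at the price of a much more complicated surface,
and ask for a manageable example with fewer than five.

\medskip

Every closed connected orientable 3-manifold bounds a 4-manifold obtained from
$B^4$ by attaching 2-handles (cf.\ \cite{L62} and \cite{W60}). So $\Bd F$ is a
universal link, and the argument above also derives Thurston's theorem directly
from the surgery presentation of 3-manifolds.

\medskip

Our construction gives different tasks to different components of $F$, and it
makes no attempt to respect Stein structures. In particular, it does not settle
the following problems from \cite{PZ05} (for the second, see also \cite{CE19}).

\begin{question}
Can a universal surface in $B^4$ be connected? Can a single positive braided
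surface serve as the branching set for all compact Stein surfaces with boundary?
\end{question}


\end{document}
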